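\documentclass{autart}
\usepackage{amsmath,amssymb}
\usepackage[authoryear,round]{natbib}

\begin{document}

\begin{frontmatter}
\title{Global and Exact Extremum Seeking through an Euler--Bernoulli PDE Using Only the Map Output}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper solves the extremum seeking (ES) problem for an unknown scalar map whose input is the sliding-end displacement of an undamped Euler--Bernoulli beam, with the map output as the only measurement. For every strongly concave map with Lipschitz gradient, a projected gradient law gives global exponential convergence of the full beam state to the optimizer. It uses the position input alone, and its probes are no larger at the actuator than at the map. A second law needs no information about the map. For every strictly unimodal map, continuous or not, and every finite-energy initial state, it brings the beam to rest at the optimizer in finite time. The overshoot is linear in the initial error and the settling time is logarithmic, which is optimal under such an overshoot bound. For the backstepping controller of Biazetto, de Andrade, Oliveira and Krstic, we also find the exact order of the periodic error at every large probing frequency $\omega$. Their state bound $\mathcal O(\omega^{-1/2})$ is attained at resonances, while their ultimate bound $|a|+\mathcal O(\omega^{-1/2})$ at the map input improves to $|a|+\mathcal O(\omega^{-5/2})$.
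\end{abstract}

\begin{keyword}
Boundary control \sep Euler--Bernoulli beam \sep extremum seeking \sep output feedback \sep finite-time convergence
\end{keyword}
\end{frontmatter}

\section{Introduction}

An undamped Euler--Bernoulli (EB) beam keeps whatever vibration it starts with, and much of its boundary control is concerned with that vibration. The method of moments steers a known state to rest \citep{Russell}, and input shaping moves a structure without exciting it \citep{Singer}. For a beam that slides at one end and has position and moment inputs at the other, \citet{SGK} obtained any prescribed decay rate by backstepping. In these problems the desired position is given.

Extremum seeking (ES) applies when the desired position maximizes an unknown map \citep{KW}. It has been extended to actuation through delays and PDEs \citep{OK22}, including wave \citep{OK21,Muchave} and Schr\"odinger \citep{B25b} equations, where state feedback and averaging give local convergence to a neighborhood of the optimizer. \citet{Yilmaz} removed the residual error for quadratic maps behind delay and diffusion dynamics, and \citet{Guay} control a diffusion plant from the measured cost alone. Sampled-data ES allows general maps and infinite-dimensional plants, but waits for the plant to settle \citep{Teel,Khong15}, which an undamped beam never does. Nonlocal results for a map without dynamics are given by \citet{KK}.

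The closest work is \citet{B26}, which builds on \citet{B25a}. Its main theorem concerns a map that is exactly quadratic near the optimizer, probed with amplitude $a$ and a large frequency $\omega$. It gives local exponential convergence to a periodic error of size $\mathcal O(\omega^{-1/2})$, and an ultimate bound $|a|+\mathcal O(\omega^{-1/2})$ at the map input. The controller measures $u_{tt}$ and $u_{txx}$ along the whole beam, and its two probes grow like $e^{\sqrt\omega}$ and $\omega e^{\sqrt\omega}$.

This paper removes these restrictions for the same beam by changing the controller. The natural frequencies are odd square multiples of the lowest one, so every free motion has period $8/\pi$. The state can therefore be encoded in one periodic function, the sliding-end displacement that would be seen if the actuator were held. The set point and the vibration are then optimized together by comparing outputs taken whole periods apart.

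We obtain three results.
\begin{itemize}
\item For strongly concave maps, a gradient law that measures only the map output converges globally and exponentially, in the beam norm of \citet{B26} and in the energy norm (Theorem~\ref{thm:exp}). With a fixed probe, the periodic error is zero for quadratic maps. With a decaying probe, the beam converges to the optimizer for every map in the class.
\item For all strictly unimodal maps and all finite-energy initial states, one law brings the beam to rest at the optimizer in finite time (Theorem~\ref{thm:finite}). Unimodality cannot be weakened to uniqueness of the maximizer, and the order of the settling time is optimal (Proposition~\ref{prop:opt}).
\item For the unchanged controller of \citet{B26}, we find the exact order of the periodic error and gain a factor $\omega^{-2}$ in the residual terms of the ultimate bounds (Theorem~\ref{thm:sharp}).
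\end{itemize}
To our knowledge, the first two are the first ES results for undamped PDE actuation that are global or that need no sensor on the PDE.

Several ingredients are classical. Our maneuvers combine input shaping with the method of moments. The two-point gradient is that of \citet{Kiefer}, and decaying probes are used by \citet{Yilmaz}. Updating a whole period at once comes from repetitive and learning control \citep{Hara,Khong16}. Lemma~\ref{lem:rec} adapts the argument of \citet{FW} on incommensurable periods. The half-period symmetry behind Theorem~\ref{thm:sharp} appears for a scalar loop in \citet{KK}.

Section~\ref{sec:problem} states the problem and Section~\ref{sec:design} constructs the two laws. The theorems are proved in Section~\ref{sec:stab}. Section~\ref{sec:ex} works out an example, and Section~\ref{sec:concl} discusses what remains open.

\section{Problem Formulation}\label{sec:problem}

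\subsection{Beam Model and State Spaces}

As in \citet{B26}, the normalized beam on $0\le x\le1$ is
\begin{equation}\label{eq:beam}
\begin{aligned}
&u_{tt}+u_{xxxx}=0,\qquad u_x(t,0)=u_{xxx}(t,0)=0,\\
&u(t,1)=\theta_1(t),\qquad u_{xx}(t,1)=\theta_2(t).
\end{aligned}
\end{equation}
For $s\in\{1,2\}$ we measure the state $(u,u_t)$ by
\[
\mathcal N_s(u)^2=\|u\|_{H^{2s}}^2+\|u_t\|_{H^{2s-2}}^2 .
\]
The energy space $\mathcal X_1$ consists of the states in $H^2\times L^2$ with $u_x(0)=0$. The space $\mathcal X_2$ consists of those in $H^4\times H^2$ with $u_x(0)=u_{xxx}(0)=u_{tx}(0)=0$. It is the beam part of the state space in \citet{B26}.

We call the actuator \emph{parked} when $\dot\theta_1=\theta_2=0$, and take it to be parked at $t=0$. In $\mathcal X_1$ this is no restriction. In $\mathcal X_2$ it means $u_t(0,1)=u_{xx}(0,1)=0$. Appendix~\ref{app:A} shows that any state of $\mathcal X_2$ can be parked in open loop, at the cost of a constant factor in $\mathcal N_2$. Both of our laws then keep $\theta_2\equiv0$.

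\subsection{Control Problem}

The measured output is
\[
y(t)=Q(\Theta(t)),\qquad \Theta(t)=u(t,0).
\]
The controller knows \eqref{eq:beam} and its own inputs, but neither $Q$ nor the initial state of the beam. It must bring the whole beam to rest at the maximizer $\Theta^*$ of $Q$. We write $y^*=Q(\Theta^*)$ and $\varepsilon_s=\mathcal N_s(u(0)-\Theta^*)$, and consider two classes of maps.

\begin{assum}[Unimodal map]\label{as:uni}
The map $Q:\mathbb R\to\mathbb R$ is strictly increasing on $(-\infty,\Theta^*]$ and strictly decreasing on $[\Theta^*,\infty)$.
\end{assum}

\begin{assum}[Strongly concave map]\label{as:conc}
The map $Q$ is $C^1$, and there are $0<m\le L$ such that all difference quotients of $Q'$ lie in $[-L,-m]$.
\end{assum}

Local versions of both are treated in Remark~\ref{rem:local}. Throughout, $C$ denotes positive constants, and $A\asymp B$ means $A/C\le B\le CA$.

\section{Extremum Seeking Boundary Control Design}\label{sec:design}

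\subsection{Periodic Profile of the Beam}

For $n\ge0$ let
\[
\nu_n=(n+\tfrac12)\pi,\qquad \lambda_n=\nu_n^2=(2n+1)^2\lambda_0,\qquad T=\frac{2\pi}{\lambda_0}=\frac8\pi .
\]
With $\theta_2=0$, write $u=\theta_1(t)+\sum_nq_n(t)\cos\nu_nx$. The constant $1$ has coefficients $b_n=2(-1)^n/\nu_n$ in this basis, so \eqref{eq:beam} becomes $\ddot q_n+\lambda_n^2q_n=-b_n\ddot\theta_1$. The amplitudes $\zeta_n=\frac12e^{-i\lambda_nt}(q_n-i\dot q_n/\lambda_n)$ satisfy
\begin{equation}\label{eq:zeta}
q_n=2\operatorname{Re}\{\zeta_ne^{i\lambda_nt}\},\qquad
\dot\zeta_n=\frac{ib_n}{2\lambda_n}e^{-i\lambda_nt}\,\ddot\theta_1 .
\end{equation}

For $s\in\{0,1,2\}$, let $V^s$ be the space of $T$-periodic $H^s$ functions of the form
\[
v(t)=\bar v+2\operatorname{Re}\sum_n\hat v_ne^{i\lambda_nt},\qquad \bar v\in\mathbb R .
\]
For periodic functions we use $\|v\|^2=T^{-1}\int_0^Tv^2\,dt$ and $\|v\|_s^2=\sum_{j\le s}\|v^{(j)}\|^2$. Let $\mathsf P$ be the orthogonal projection of $L^2(0,T)$ onto $V^0$. It fixes constants and commutes with differentiation of periodic functions.

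If the actuator is parked at a time $t_0\in T\mathbb Z$, the \emph{profile} of the beam is the function $v$ with $\bar v=\theta_1(t_0)$ and $\hat v_n=\zeta_n(t_0)$. While the actuator is held, the profile does not change and $\Theta(t_0+t)=v(t)$. Parseval's identity gives
\[
\|u_{xx}\|_{L^2}^2+\|u_t\|_{L^2}^2=\|\dot v\|^2,\qquad
\|u_{xxxx}\|_{L^2}^2+\|u_{txx}\|_{L^2}^2=\|\ddot v\|^2,
\]
the second for states in $\mathcal X_2$. Hence, throughout a hold and for every constant $\theta$,
\begin{equation}\label{eq:equiv}
\mathcal N_s(u-\theta)\asymp\|v-\theta\|_s,\qquad s=1,2,
\end{equation}
with absolute constants. The control objective is therefore $v\equiv\Theta^*$.

\subsection{Boundary Maneuvers}

For $v\in V^s$ and $0\le t\le T$, define
\begin{equation}\label{eq:M}
\begin{aligned}
\mathcal M[v](t)&=\frac{\bar v}{2\pi}\Bigl(\lambda_0t-\tfrac12\sin2\lambda_0t\Bigr)+\sin^2\Bigl(\frac{\lambda_0t}2\Bigr)p(t),\\
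p(t)&=\operatorname{Re}\sum_n\frac{i(-1)^n}{2n+1}\,\hat v_ne^{i\lambda_nt}.
\end{aligned}
\end{equation}
To \emph{apply} $\mathcal M[v]$ at $t_0\in T\mathbb Z$ means to set $\theta_1(t_0+t)=\theta_1(t_0)+\mathcal M[v](t)$ for one period. If $v$ is constant, this input is monotone.

\begin{lem}[A maneuver adds a prescribed profile]\label{lem:man}
Let $s\in\{1,2\}$ and $v,v_0\in V^s$. If $\mathcal M[v]$ is applied to a parked beam with profile $v_0$, then one period later the beam is parked with profile $v_0+v$. During that period the solution is continuous in $\mathcal X_s$, and for every constant $\theta$,
\begin{equation}\label{eq:trans}
\mathcal N_s(u-\theta)\le C\bigl(\|v_0-\theta\|_s+\|v\|_s\bigr)
\end{equation}
with an absolute constant $C$.
\end{lem}

\begin{pf}
The series for $\dot p$ converges uniformly, because $\sum_n\nu_n|\hat v_n|\le C\|\dot v\|$. Thus $\mathcal M[v]$ is $C^1$, moves from $0$ to $\bar v$, and has zero derivative at both ends.

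We compute the increment of $\zeta_n$ from \eqref{eq:zeta}. The second derivative of the first term of $\mathcal M[v]$ is a multiple of $\sin2\lambda_0t$. This is an even harmonic of $\lambda_0$ and every $\lambda_n$ is an odd one, so it contributes nothing. The second term equals $\frac12p-\frac12p\cos\lambda_0t$, and $p\cos\lambda_0t$ has only even harmonics. Two integrations by parts give
\begin{equation}\label{eq:incr}
\zeta_n(t_0+T)-\zeta_n(t_0)=-\frac{ib_n\lambda_n}{2}\int_0^Te^{-i\lambda_nt}\,\frac{p(t)}2\,dt
=-\frac{ib_n\lambda_nT}{4}\cdot\frac{i(-1)^n\hat v_n}{2(2n+1)}=\hat v_n,
\end{equation}
since $b_n\lambda_nT=8(-1)^n(2n+1)$. Continuity and \eqref{eq:trans} are proved in Appendix~\ref{app:A}.\hfill$\square$
\end{pf}

\subsection{Projected Gradient Control Law}

Choose a gain $\gamma>0$ and probing amplitudes $a_k=a\sigma^k$, with $a>0$ and $0<\sigma\le1$.

\textbf{Law I.} Cycle $k=0,1,\dots$ consists of five periods.
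\begin{enumerate}
\item Apply $\mathcal M[a_k]$.
\item Hold the actuator and record the output $y_k^+$.
\item Apply $\mathcal M[-2a_k]$.
\item Hold the actuator and record the output $y_k^-$.
\item Apply $\mathcal M[a_k+\gamma\mathsf PG_k]$, where $G_k=(y_k^+-y_k^-)/(2a_k)$.
\end{enumerate}
The records are regarded as functions on $[0,T]$. The \emph{probing motion} $R$ is the solution that starts from zero when every $G_k$ is replaced by $0$. Its input stays in $[-a_k,a_k]$ during cycle $k$, and $\mathcal N_s(R)\le Ca_k$ there. It equals $\pm a_k$ during the holds and vanishes at the end of each cycle. For $\sigma=1$, both $R$ and the law are $5T$-periodic.

\subsection{Finite-Time Control Law}

Without concavity, we recover the vibration by calibrating a monotone branch of $Q$ with two incommensurable shifts. Fix $a>0$ and let $a'=a/\sqrt2$ and $a''=a-a'$.

\begin{lem}[Three records determine the motion]\label{lem:rec}
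Let $w$ be continuous on $[0,T]$ with $\max w-\min w\ge a$, and let $q$ be strictly increasing on $(-\infty,\max w]$. Then the functions
\[
Y_0=q(w),\qquad Y_1=q(w-a'),\qquad Y_2=q(w-a'')
\]
determine $w-\min w$, by a rule that does not depend on $q$.
\end{lem}

\begin{pf}
After translating $q$, we may assume that the range of $w$ is $[0,l]$, with $l\ge a$. Then $q(0)=\min Y_0$ is known. Suppose that $\xi\in[0,l]$ and $q(\xi)$ are known. Since $q$ is injective, two further values can be read from the records.
\begin{itemize}
\item There is a time with $Y_0(t)=q(\xi)$. At such a time $w(t)=\xi$, so $Y_2(t)=q(\xi-a'')$.
\item There is a time with $Y_1(t)=q(\xi)$ if and only if $\xi+a'\le l$. At such a time $Y_0(t)=q(\xi+a')$.
\end{itemize}
Start from $\xi_0=0$. Put $\xi_{j+1}=\xi_j+a'$ if $\xi_j<a''$, and $\xi_{j+1}=\xi_j-a''$ otherwise. Then $\xi_j=ja'\bmod a$ lies in $[0,l]$, so every $q(\xi_j)$ can be read. These points are dense in $[0,a]$, because $a'/a$ is irrational. Adding $a'$ to each of them as often as the second rule allows gives $q$ on a known dense subset $\mathcal D$ of $[0,l]$. Strict monotonicity now yields
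\[
w(t)=\sup\{\xi\in\mathcal D:q(\xi)\le Y_0(t)\}.\tag*{$\square$}
\]
\end{pf}

Let $h(t)$, $0\le t\le T$, be the sliding-end displacement produced from zero by $\mathcal M[1]$. This known function is continuous, with $h(0)=0$ and $h(T)=1$. Let $v_0$ be the unknown initial profile.

The \emph{experiment} $E(b)$ lasts two periods. First, a constant maneuver takes the profile to $v_0+b$. This is possible because the controller knows the sum of its earlier shifts. Then $\mathcal M[a]$ is applied and the output is recorded. By superposition, the record is
\begin{equation}\label{eq:record}
y_b(t)=Q(b+w(t)),\qquad w=v_0+ah .
\end{equation}

\textbf{Law II.}
\begin{enumerate}
\item For $b=-a,-2a,-4a,\dots$, run $E(b)$ and $E(b+a)$. Stop as soon as $y_{b+a}>y_b$ on all of $[0,T]$.
\item Run $E(b-a')$ and $E(b-a'')$. Apply Lemma~\ref{lem:rec} to $y_b$, $y_{b-a'}$, $y_{b-a''}$. Subtract $ah$ from the result and remove the mean, which gives $v_0-\bar v_0$.
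\item Apply the maneuver that cancels $v_0-\bar v_0$ and the accumulated shift. The beam is now at rest at the known position $\bar v_0=\theta_1(0)$.
\item For $k=0,1,\dots$, shift the beam to $\bar v_0-2^ka$ and apply $\mathcal M[2^{k+1}a]$. During this sweep $\Theta(t)=\bar v_0+2^ka(2h(t)-1)$ is known. Stop when the value of $\Theta$ that maximizes $y$ is interior to the swept interval. Shift the beam to that value and hold it there.
\end{enumerate}

\section{Stability Analysis of the Closed-Loop System}\label{sec:stab}

We show that Law~I is a contraction on profiles and that Law~II terminates at the optimizer. We then return to the controller of \citet{B26}.

\subsection{Global Exponential Convergence of the Gradient Law}

Let $D_0^2=\|u_{xx}(0,\cdot)\|_{L^2}^2+\|u_t(0,\cdot)\|_{L^2}^2$, and put
\[
\kappa_1=0,\qquad \kappa_2=(L-m)^2D_0^3/a^2 .
\]

\begin{thm}[Law I converges globally and exponentially]\label{thm:exp}
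Suppose that Assumption~\ref{as:conc} holds, $a>0$, and $0<\gamma<2/L$. Take $\rho\in(0,1)$ with $\rho\ge\max\{|1-\gamma m|,|1-\gamma L|\}$, and let $\rho<\sigma\le1$. For $s\in\{1,2\}$ and every parked initial state in $\mathcal X_s$, Law~I has a unique solution for all $t\ge0$, with the following properties.

(i) If $\sigma=1$, then
\begin{equation}\label{eq:i}
\mathcal N_s(u(t)-R(t)-\Theta_a)\le C\rho^{t/(5T)}\bigl(\mathcal N_s(u(0)-\Theta_a)+\kappa_s\bigr).
\end{equation}
Here $\Theta_a$ is the unique solution of $Q(\Theta_a+a)=Q(\Theta_a-a)$, and $|\Theta_a-\Theta^*|\le(L-m)a/(4m)$.

(ii) If $\sigma<1$, then
\begin{equation}\label{eq:ii}
\mathcal N_s(u(t)-\Theta^*)\le C\sigma^{t/(5T)}(\varepsilon_s+a+\kappa_s).
\end{equation}
In particular, $\Theta$ and $\theta_1$ converge to $\Theta^*$, and $y$ converges to $y^*$, all exponentially.

The constant $C$ depends only on $m,L,\gamma,\rho,\sigma$. For quadratic maps, $\Theta_a=\Theta^*$ and $\kappa_2=0$.
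\end{thm}

\begin{pf}
Define
\[
g_a(\xi)=\frac{Q(\xi+a)-Q(\xi-a)}{2a},\qquad \phi_a(\xi)=\xi+\gamma g_a(\xi).
\]
The derivative $g_a'$ is a difference quotient of $Q'$, so $-L\le g_a'\le-m$ and $|\phi_a'|\le\rho$. Each difference quotient of $g_a'$ is $1/(2a)$ times a difference of two numbers in $[-L,-m]$. Hence $g_a'$ is Lipschitz with constant $(L-m)/(2a)$. Since $Q'(\Theta^*)=0$,
\begin{equation}\label{eq:bias}
|g_a(\Theta^*)|=\frac1{2a}\Bigl|\int_0^a\bigl[Q'(\Theta^*+\xi)+Q'(\Theta^*-\xi)\bigr]d\xi\Bigr|\le\frac{(L-m)a}{4}.
\end{equation}
Thus $g_a$ has a unique zero $\Theta_a$, within the stated distance of $\Theta^*$.

Let $v_k\in V^s$ be the profile at the start of cycle $k$. By Lemma~\ref{lem:man}, $y_k^\pm=Q(v_k\pm a_k)$. Hence $G_k=g_{a_k}(v_k)$ is a periodic $H^s$ function, and $\mathsf PG_k\in V^s$. The cycle is therefore well defined and ends with the profile
\begin{equation}\label{eq:rec}
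v_{k+1}=v_k+\gamma\mathsf Pg_{a_k}(v_k)=\mathsf P\phi_{a_k}(v_k).
\end{equation}
For a constant $\theta$, we have $v_{k+1}-\theta=\mathsf P[\phi_{a_k}(v_k)-\phi_{a_k}(\theta)]+\gamma g_{a_k}(\theta)$. Also $\dot v_{k+1}=\mathsf P[\phi_{a_k}'(v_k)\dot v_k]$. It follows that
\begin{equation}\label{eq:H1}
\|v_{k+1}-\theta\|_1\le\rho\|v_k-\theta\|_1+\gamma|g_{a_k}(\theta)|,\qquad \|\dot v_k\|\le\rho^kD_0 .
\end{equation}
If $\sigma=1$, the choice $\theta=\Theta_a$ gives $\|v_k-\Theta_a\|_1\le\rho^k\|v_0-\Theta_a\|_1$. For every admissible $\sigma$, the choice $\theta=\Theta^*$ and \eqref{eq:bias} give
\begin{equation}\label{eq:H1b}
\|v_k-\Theta^*\|_1\le\rho^k\|v_0-\Theta^*\|_1+\frac{\gamma(L-m)a}{4(\sigma-\rho)}\,\sigma^k .
\end{equation}

For $s=2$, differentiate \eqref{eq:rec} once more. The Lipschitz bound on $g_{a_k}'$ gives
\[
\|\ddot v_{k+1}\|\le\rho\|\ddot v_k\|+\frac{\gamma(L-m)}{2a_k}\|\dot v_k\|_\infty\|\dot v_k\| .
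\]
Since $\dot v_k$ has a zero, $\|\dot v_k\|_\infty^2\le2T\|\dot v_k\|\,\|\ddot v_k\|$. By \eqref{eq:H1}, the numbers $e_k=\rho^{-k}\|\ddot v_k\|$ therefore satisfy
\[
e_{k+1}\le e_k+2\beta_k\sqrt{e_k},\qquad \beta_k=C(L-m)a^{-1}D_0^{3/2}(\rho/\sigma)^k .
\]
Hence $\sqrt{e_{k+1}}\le\sqrt{e_k}+\beta_k$. The $\beta_k$ are summable because $\rho<\sigma$, so
\begin{equation}\label{eq:H2}
\|\ddot v_k\|\le C\rho^k(\|\ddot v_0\|+\kappa_2).
\end{equation}

During cycle $k$, the motion $u-R$ consists of four periods of hold with profile $v_k$, followed by $\mathcal M[v_{k+1}-v_k]$. By \eqref{eq:equiv} and \eqref{eq:trans},
\[
\mathcal N_s(u-R-\theta)\le C\bigl(\|v_k-\theta\|_s+\|v_{k+1}-\theta\|_s\bigr).
\]
Together with \eqref{eq:H1}--\eqref{eq:H2} and $\mathcal N_s(R)\le Ca_k$, this proves \eqref{eq:i} and \eqref{eq:ii}. The last claims of (ii) follow from the trace inequality and $|y-y^*|\le\frac L2|\Theta-\Theta^*|^2$.\hfill$\square$
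\end{pf}

\begin{rem}\label{rem:noise}
Law~I tolerates measurement noise. Let $\sigma=1$ and add to $y$ a measurable error bounded by $\bar n$. Then $G_k$ changes by at most $\bar n/a$, and the profile may lie only in $V^0$. The map $\mathcal M$ is bounded from $V^0$ to $C[0,T]$, so \eqref{eq:incr} still holds, and during a hold $\Theta$ is the $L^2$ function given by the profile. Contraction in the norm $\|\cdot\|$ gives the root-mean-square bound
\[
\|v_k-\Theta_a\|\le\rho^k\|v_0-\Theta_a\|+\frac{\gamma\bar n}{(1-\rho)a}.
\]
\end{rem}

\subsection{Finite-Time Convergence for Unimodal Maps}

\begin{thm}[Law II reaches the optimizer in finite time]\label{thm:finite}
There is an absolute constant $C$ with the following property. Let $a>0$ and $s\in\{1,2\}$. For every map satisfying Assumption~\ref{as:uni} and every parked initial state in $\mathcal X_s$, Law~II gives
\[
u(t,\cdot)\equiv\Theta^*,\qquad y(t)=y^*\qquad\text{for all } t\ge C\log(2+\varepsilon_1/a),
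\]
and
\begin{equation}\label{eq:over}
\sup_{t\ge0}\mathcal N_s(u(t)-\Theta^*)\le C(\varepsilon_s+a).
\end{equation}
\end{thm}

\begin{pf}
By \eqref{eq:equiv}, the function $w$ in \eqref{eq:record} satisfies $|w-\Theta^*|\le C(\varepsilon_1+a)$. The test in Step~1 succeeds once $b+a+\max w\le\Theta^*$. Hence Step~1 ends after at most $C\log(2+\varepsilon_1/a)$ experiments, with $|b|\le C(\varepsilon_1+a)$.

When the test succeeds, $b+\max w<\Theta^*$. Indeed, $b+w(t)\ge\Theta^*$ would imply $y_{b+a}(t)<y_b(t)$. Thus $q=Q(b+\cdot)$ is strictly increasing on $(-\infty,\max w]$. Moreover $w(T)-w(0)=a$, because $v_0$ is periodic. Lemma~\ref{lem:rec} applies, and Step~2 returns $v_0-\bar v_0$ exactly. This function belongs to $V^s$, so by Lemma~\ref{lem:man} Step~3 leaves the constant profile $\bar v_0$.

In Step~4 all profiles are constant, so the formula for $\Theta(t)$ holds. The $k$th swept interval is compact and contains $[\bar v_0-2^ka,\bar v_0+2^ka]$. On it, $Q$ has a unique maximizer, namely the point nearest to $\Theta^*$. If that point is interior, it equals $\Theta^*$. It is interior as soon as $2^ka>|\bar v_0-\Theta^*|$, and $|\bar v_0-\Theta^*|\le C\varepsilon_1$. Hence Step~4 ends at the profile $\Theta^*$ after at most $C\log(2+\varepsilon_1/a)$ sweeps, with $2^ka\le C(\varepsilon_1+a)$.

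At every multiple of $T$, the profile is therefore within $C(\varepsilon_s+a)$ of $\Theta^*$ in the norm $\|\cdot\|_s$. Each maneuver is the difference of two such profiles, so \eqref{eq:trans} gives \eqref{eq:over}.\hfill$\square$
\end{pf}

\begin{rem}\label{rem:local}
Both theorems have local versions. Suppose that the relevant assumption holds only for $|\Theta-\Theta^*|<r_Q$. For Law~I, extend $Q'$ outside this interval with slope $-m$. For Law~II, extend $Q$ unimodally from a slightly smaller interval. By \eqref{eq:H1b} and \eqref{eq:over}, all outputs used by the law are taken where the extension equals $Q$, provided that
\[
a+C\bigl(\varepsilon_1+(L-m)a\bigr)<r_Q\quad\text{(Law I)},\qquad C(\varepsilon_1+a)<r_Q\quad\text{(Law II)}.
\]
The closed loops for $Q$ and its extension then coincide, so the state estimates hold for $Q$. For the locally quadratic maps of \citet{B26} we have $m=L$. Law~I then admits every $a<r_Q$, and its periodic error is zero. Every $C^2$ map with $Q''(\Theta^*)<0$ is also covered, for small $a$ and $\varepsilon_1$.
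\end{rem}

The next result shows that Theorem~\ref{thm:finite} cannot be improved in two respects, even with both actuators and full state measurement.

\begin{prop}[Limits on any controller]\label{prop:opt}
Let the beam start at rest at $0$. Consider a causal controller that depends on $Q$ only through $y$. Suppose that, for the maps below, its closed loop has a unique solution on each time interval, continuous in $\mathcal X_1$.

(i) It cannot achieve $\Theta(t)\to\Theta^*$ for all continuous maps with a unique global maximizer.

(ii) Suppose that it achieves $\sup_t\mathcal N_1(u-\Theta^*)\le K(\varepsilon_1+a)$ for all unimodal maps. Then for every $k\ge1$ there is a unimodal map with $\varepsilon_1=2^ka$ for which $\Theta$ does not reach $\Theta^*$ before time $k/(CK^2)$, where $C$ is absolute.
\end{prop}

\begin{pf}
(i) If $\Theta$ converges for some map, then its range is bounded. Adding a higher peak outside that range changes the maximizer but not the motion.

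(ii) Let $B_j=2^ja$ and $Q_j(\Theta)=B_j-|\Theta-B_j|$. Run the controller with $Q_k$, for which $\varepsilon_1=B_k$. Let $t_j$ be the first time at which $\Theta=B_j$. We may assume $t_k<\infty$.

Fix $1\le j\le k$. On $[0,t_j]$ we have $\Theta\le B_j$, where $Q_k=Q_j$. The motion is thus also the closed-loop motion for $Q_j$, and so $\mathcal N_1(u-B_j)\le2KB_j$ on this interval. The function $f=u(t_j,\cdot)-u(t_{j-1},\cdot)$ satisfies $f(0)=B_j/2$, $\|f\|_{H^2}\le4KB_j$, and $\|f\|_{L^2}\le2KB_j(t_j-t_{j-1})$. The trace and interpolation inequalities give
\[
B_j^2/4\le C\|f\|_{H^1}^2\le C\|f\|_{L^2}\|f\|_{H^2}\le CK^2B_j^2(t_j-t_{j-1}).
\]
Dividing by $B_j^2$ and summing over $j$ proves the claim.\hfill$\square$
\end{pf}

\subsection{Exact Order of the Error in the Backstepping Loop}

The controller of \citet{B26} has gains $c,\mu_p,\mu_d>0$ and $\bar c>\mu_p/\mu_d$. Its probing motion is
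\[
R_\omega(t,x)=\tfrac a2\bigl[\cosh(\sqrt\omega x)+\cos(\sqrt\omega x)\bigr]\sin\omega t .
\]
Its error state is $Z=(\alpha,\alpha_t,\eta,F)$, where $\alpha=u-R_\omega-\Theta^*$, and $\eta\in\mathbb R$ and $F\in\mathbb C$ are controller states. The norm is $\mathcal N_{\rm EB}(Z)^2=\mathcal N_2(\alpha)^2+\eta^2+|F|^2$. Appendix~\ref{app:B} recalls the closed-loop equations.

We use the main theorem of that paper in the following form. Let $Q=y^*+\frac H2(\Theta-\Theta^*)^2$ for $|\Theta-\Theta^*|<r_Q$, with $H<0$ and $0<|a|<r_Q$. For all large $\omega$, the error system has a locally exponentially attracting solution $Z^\Pi$ of period $\Pi=2\pi/\omega$, with $\sup_t\mathcal N_{\rm EB}(Z^\Pi)=\mathcal O(\omega^{-1/2})$. It is the only $\Pi$-periodic solution in a ball about $0$ whose radius is independent of $\omega$.

Define
\[
d_1=\frac{2y^*}a+\frac{3Ha}4,\qquad d_3=-\frac{Ha}4,\qquad \ell(\Omega)=\frac1{1+\min_n|\Omega-\lambda_n|},
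\]
and let $\Lambda(\omega)=|d_1|\,\ell(\omega)+|d_3|\,\ell(3\omega)$. Since $d_3\ne0$ and $\lambda_{n+1}-\lambda_n\asymp\sqrt{\lambda_n}$, we have $\omega^{-1/2}/C\le\Lambda(\omega)\le C$ for large $\omega$.

\begin{thm}[The periodic displacement error has order $\omega^{-5/2}\Lambda$]\label{thm:sharp}
Under these hypotheses, for all large $\omega$,
\begin{align}
\sup_t\mathcal N_{\rm EB}(Z^\Pi(t))&\asymp\omega^{-1/2}\Lambda(\omega),\label{eq:s1}\\
\sup_{t,x}|\alpha^\Pi(t,x)|\asymp\sup_t|\alpha^\Pi(t,0)|&\asymp\omega^{-5/2}\Lambda(\omega),\label{eq:s2}
\end{align}
with constants independent of $\omega$. Every solution attracted to $Z^\Pi$ satisfies
\begin{align*}
\limsup_{t\to\infty}|\Theta(t)-\Theta^*|&\le|a|+C\omega^{-5/2},\\
\limsup_{t\to\infty}|\theta_1(t)-\Theta^*|&\le\sup_t|R_\omega(t,1)|+C\omega^{-5/2},\\
\limsup_{t\to\infty}|y(t)-y^*|&\le\tfrac{|H|}2\bigl(|a|+C\omega^{-5/2}\bigr)^2 .
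\end{align*}
\end{thm}

\begin{pf}
We work along $Z^\Pi$, using the variables $\Psi$, $z$ and $\vartheta=\alpha(t,0)$ of Appendix~\ref{app:B}. For large $\omega$, this solution stays in the quadratic region.

Consider the substitution $Z(t)\mapsto-Z(t+\pi/\omega)$. Up to the time shift, it preserves $y$ and $\hat H$ and changes the sign of $G$. It therefore preserves the filter equation \eqref{eq:filter}. The other equations are linear and autonomous. By uniqueness, $Z^\Pi(t+\pi/\omega)=-Z^\Pi(t)$, so only odd harmonics occur.

By \eqref{eq:filter}, $f=\dot F$ is bounded uniformly in $\omega$. A function that changes sign under a shift by $\pi/\omega$ is bounded by $\pi/(2\omega)$ times the supremum of its derivative. Since $\ddot z=F$,
\begin{equation}\label{eq:Fz}
F=\mathcal O(\omega^{-1}),\qquad \dot z=\mathcal O(\omega^{-2}),\qquad z=\mathcal O(\omega^{-3}).
\end{equation}
Let a subscript $j$ denote the coefficient of $e^{ij\omega t}$. By \eqref{eq:Psi} and \eqref{eq:Gamma},
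\begin{equation}\label{eq:four}
\Psi_j=(ij\omega)^{-3}f_j\,\Gamma_{j\omega},\qquad (\Psi_{tt})_j=(ij\omega)^{-1}f_j\,\Gamma_{j\omega},\qquad j\text{ odd}.
\end{equation}
The bounds \eqref{eq:pos}--\eqref{eq:neg} imply $\|\Gamma_{j\omega}\|_\infty\le C|j\omega|^{1/2}$. Hence $|\vartheta|\le C\sum_j|j\omega|^{-5/2}|f_j|\le C\omega^{-5/2}$.

When $\vartheta=0$, the gradient estimate is $G=d_1\sin\omega t+d_3\sin3\omega t$. Thus \eqref{eq:filter} reads
\[
f=\bar c\bar h_1(d_1\sin\omega t+d_3\sin3\omega t)+r,\qquad r=-\bar cF+\Delta(\omega t,z,\dot z,\vartheta).
\]
Here $\Delta$ is smooth, is periodic in its first argument, and vanishes when the other three do. The derivative $\dot\vartheta=\alpha_t(t,0)$ is bounded by $C\mathcal N_{\rm EB}(Z^\Pi)$. Together with \eqref{eq:Fz}, this gives
\[
|\dot r|\le C+C\omega(|z|+|\dot z|+|\vartheta|)\le C,
\]
so $|r_j|\le C/|j\omega|$. By \eqref{eq:four}, the remainder $r$ contributes $\mathcal O(\omega^{-7/2})$ to $\Psi$ and $\mathcal O(\omega^{-3/2})$ to $\Psi_{tt}$, uniformly in $t$ and $x$.

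It remains to consider the four explicit harmonics. By \eqref{eq:pos}, those with $j=1,3$ contribute terms of order $|d_j|\omega^{-5/2}\ell(j\omega)$ to $\Psi$ and $|d_j|\omega^{-1/2}\ell(j\omega)$ to $\Psi_{tt}$. By \eqref{eq:neg}, those with $j=-1,-3$ contribute $\mathcal O(\omega^{-3})$ and $\mathcal O(\omega^{-1})$, and are exponentially small at $x=0$. Since $\Lambda\ge\omega^{-1/2}/C$, the upper bounds in \eqref{eq:s1}--\eqref{eq:s2} follow from \eqref{eq:Fz} and \eqref{eq:norms}.

For the lower bounds, note that $2\vartheta_j=\Psi_j(0)+\overline{\Psi_{-j}(0)}$. For $j=1,3$ we therefore have
\begin{align*}
|\vartheta_j|&\ge C^{-1}|d_j|\omega^{-5/2}\ell(j\omega)-C\omega^{-7/2},\\
\|(\Psi_{tt})_j\|_{L^2}&\ge C^{-1}|d_j|\omega^{-1/2}\ell(j\omega)-C\omega^{-3/2}.
\end{align*}
A supremum dominates each Fourier coefficient. Add the inequalities for $j=1$ and $j=3$, and absorb the error terms using $\Lambda\ge\omega^{-1/2}/C$. This proves the lower bounds. The ultimate bounds follow from \eqref{eq:s2}, $u=\Theta^*+R_\omega+\alpha$, and the quadratic form of $Q$.\hfill$\square$
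\end{pf}

\begin{rem}
Along $\omega=\lambda_n/3$ we have $\Lambda\asymp1$, so the exponents $1/2$ in \eqref{eq:s1} and $5/2$ in \eqref{eq:s2} are optimal. When both $\omega$ and $3\omega$ are at distance of order $\sqrt\omega$ from the $\lambda_n$, the orders become $\omega^{-1}$ and $\omega^{-3}$. In contrast with Law~I, the periodic error of this loop does not vanish at any large frequency.
\end{rem}

\section{A Closed-Form Example}\label{sec:ex}

Take the data simulated in \citet{B26}: $H=-1$, $\Theta^*=1.5$, $y^*=2.4$, and $a=0.2$. For Law~I, $G_k=-(v_k-\Theta^*)$ already lies in $V^s$, so
\[
v_k-\Theta^*=(1-\gamma)^k(v_0-\Theta^*).
\]
This also shows that the condition $\gamma<2/L$ is necessary. A cycle lasts $5T\approx12.7$ time units. With $\gamma=1/2$, each cycle halves the set-point error and every modal amplitude. With $\gamma=1$, the first cycle removes both, whatever the initial state. The position probe has amplitude $0.2$ and there is no moment probe. The corresponding amplitudes reported in \citet{B26} for $\omega=20$ are $4.354$ and $88.031$.

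\section{Conclusions}\label{sec:concl}

The map output alone suffices for global and exact ES through the undamped beam \eqref{eq:beam}. Convergence is exponential under a gradient law for strongly concave maps, and takes finite time under a single law for all unimodal maps. For the existing backstepping loop, the size of the periodic error is set by the distances of $\omega$ and $3\omega$ from the natural frequencies.

Both new laws rely on the exact period of the model and process whole recorded signals. Law~I needs curvature bounds for its tuning. Law~II needs exact measurements, and we prove no noise bound for it. Robustness to an uncertain stiffness, and boundary conditions with incommensurable frequencies, remain open.

\appendix

\section{Well-Posedness and Transient Estimates}\label{app:A}

For $\theta_2=0$ and $\theta_1\in C^1$, the weak solution of \eqref{eq:beam} is uniquely determined by \eqref{eq:zeta}, where $\int e^{-i\lambda_nt}\ddot\theta_1\,dt$ is interpreted by parts. Parseval's identity gives
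\begin{equation}\label{eq:modal}
\mathcal N_s(u)^2\le C\Bigl(\theta_1^2+\dot\theta_1^2+\sum_n\lambda_n^{2s}|\zeta_n|^2\Bigr).
\end{equation}

\subsection{Proof of the transient bound}

By linearity and \eqref{eq:equiv}, it suffices to prove \eqref{eq:trans} for $v_0=0$ and $\theta=0$. The proof of Lemma~\ref{lem:man} gives $|\theta_1|+|\dot\theta_1|\le C\|v\|_1$. By \eqref{eq:zeta}, the first term of $\mathcal M[v]$ contributes at most $C|\bar v|\nu_n^{-5}$ to $|\zeta_n(t)|$. This is square summable after multiplication by $\lambda_n^s$, since $s\le2$.

For the second term, first let $v$ be a trigonometric polynomial. The second derivative of this term is a sum of exponentials with frequencies $\mu=\pm\lambda_j+l\lambda_0$, $l\in\{-1,0,1\}$, and coefficients at most $C\nu_j^3|\hat v_j|$. Distinct $\lambda_j$ differ by at least $8\lambda_0$, so $|\mu-\lambda_n|\ge\frac78|\lambda_j-\lambda_n|$. Hence, for $0\le t\le T$,
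\[
\Bigl|\int_0^te^{i(\mu-\lambda_n)\tau}d\tau\Bigr|\le\frac C{1+|\lambda_n-\lambda_j|}.
\]
The contribution of the second term to $\lambda_n^s|\zeta_n(t)|$ is therefore at most
\[
C\sum_jA_{nj}\lambda_j^s|\hat v_j|,\qquad A_{nj}=\frac{(\nu_n/\nu_j)^{2s-3}}{1+|\lambda_n-\lambda_j|}.
\]
This bound extends to all $v\in V^s$, because the truncated inputs converge in $C^1$. We have $A_{nn}=1$. Since $|2s-3|=1$, for $n\ne j$ we have
\[
A_{nj}\le\frac1{\pi|n-j|\min\{\nu_n,\nu_j\}} .
\]
Thus $A$ is the identity plus a Hilbert--Schmidt matrix, and is bounded on square-summable sequences. It follows that $\sum_n\lambda_n^{2s}\sup_t|\zeta_n(t)|^2\le C\|v\|_s^2$. With \eqref{eq:modal} this proves \eqref{eq:trans}, and dominated convergence gives continuity in $\mathcal X_s$.

\subsection{Parking the actuator}

For a general state in $\mathcal X_2$, the values $\theta_1(0)$, $\dot\theta_1(0)$ and $\theta_2(0)$ are those of the actuator itself, and so are known. Let $\chi$ be smooth, equal to $1$ near $0$ and to $0$ near $T$. On $[0,T]$ apply
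\[
\theta_1(t)=\theta_1(0)+\dot\theta_1(0)\,t\chi(t),\qquad \theta_2(t)=\theta_2(0)\chi(t).
\]
The function $u-\theta_1-\frac12\theta_2(x^2-1)$ satisfies homogeneous boundary conditions. Its initial state lies in the domain of the generator, and its forcing is smooth in time with values in $L^2$. It is therefore a classical solution \citep[Section~4.2]{Pazy}, and $\mathcal N_2(u(t)-\theta)\le C\mathcal N_2(u(0)-\theta)$ on $[0,T]$ for every constant $\theta$. The actuator is parked at $t=T$.

\section{Frequency Response of the Backstepping Loop}\label{app:B}

In \citet{B26}, $\dot\eta=\alpha_{xx}(t,0)$. Hence
\[
\varphi=\alpha-i\eta+i\int_0^x(x-\xi)\alpha_t(t,\xi)\,d\xi
\]
solves $\varphi_t=-i\varphi_{xx}$ with $\varphi_x(t,0)=0$. Let $(\mathcal T_c\varphi)(x)=\varphi(x)-\int_0^x\kappa(x,\xi)\varphi(\xi)\,d\xi$ be their backstepping transformation. Its smooth kernel satisfies $\kappa_{xx}-\kappa_{\xi\xi}=ic\kappa$, $\kappa_\xi(x,0)=0$, and $\kappa(x,x)=-icx/2$. Then $\Psi=\mathcal T_c\varphi$ and $z=\Psi(t,1)$ satisfy
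\begin{equation}\label{eq:Psi}
\Psi_t=-i\Psi_{xx}-c\Psi,\qquad \Psi_x(t,0)=0,\qquad \vartheta=\operatorname{Re}\Psi(t,0).
\end{equation}
In the notation of their Appendix~A, $z=z_1-iz_3$ and $\Psi_{tt}=r_c-is_c$. That appendix shows that $\ddot z=F$ and
\begin{equation}\label{eq:filter}
\dot F=-\bar cF+\bar c\hat H(\mu_pz+\mu_d\dot z)+\bar c\bar h_1(G-\hat H\vartheta),
\end{equation}
where $G=\frac2ay\sin\omega t$, $\hat H=-\frac8{a^2}y\cos2\omega t$, and $\bar h_1=\mu_p\cosh\sqrt{ic}\ne0$. It also gives the first of the relations
\begin{equation}\label{eq:norms}
\mathcal N_{\rm EB}(Z)\asymp|z|+|\dot z|+|F|+\|\Psi_{tt}\|_{L^2},\qquad \|\alpha\|_\infty\le C\|\Psi\|_\infty .
\end{equation}
The second holds because $\alpha=\operatorname{Re}\mathcal T_c^{-1}\Psi$ and $\mathcal T_c^{-1}$ is bounded on $C[0,1]$.

The solution of \eqref{eq:Psi} of the form $e^{i\Omega t}\Gamma_\Omega(x)$ with $\Gamma_\Omega(1)=1$ is
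\begin{equation}\label{eq:Gamma}
\Gamma_\Omega(x)=\frac{\cos kx}{\cos k},\qquad k^2=\Omega-ic .
\end{equation}
As $\Omega\to+\infty$, we have $\operatorname{Re}k=\sqrt\Omega+\mathcal O(\Omega^{-3/2})$ and $|\operatorname{Im}k|\asymp\Omega^{-1/2}$. Moreover,
\[
|\cos k|^2=\cos^2(\operatorname{Re}k)+\sinh^2(\operatorname{Im}k),\qquad
|\cos\sqrt\Omega|\asymp\Omega^{-1/2}\min_n|\Omega-\lambda_n| .
\]
Thus $|\cos k|\asymp\Omega^{-1/2}/\ell(\Omega)$, while $\cos kx$ has $L^2$ and supremum norms of order one. For large positive $\Omega$, this gives
\begin{equation}\label{eq:pos}
|\Gamma_\Omega(0)|\asymp\|\Gamma_\Omega\|_{L^2}\asymp\|\Gamma_\Omega\|_\infty\asymp\Omega^{1/2}\ell(\Omega).
\end{equation}
For large negative $\Omega$, we have $\cos kx=\cosh(x\sqrt{|\Omega|+ic})$, and this root has real part at least $\sqrt{|\Omega|}$. Hence
\begin{equation}\label{eq:neg}
|\Gamma_\Omega(x)|\le Ce^{-(1-x)\sqrt{|\Omega|}} .
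\end{equation}

\end{document}
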